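\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Repulsive effects of curvature in clamped elastic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A bend in an untwisted quantum waveguide always creates a bound state. We show that this principle is reversed for thin isotropic elastic waveguides with clamped boundary. In every dimension, the Lam\'e operator converges in the norm resolvent sense to a one-dimensional model in which the usual potential $-\kappa^2/4$ is replaced by $+3\kappa^2/4$, and bending induces a Hardy inequality which excludes eigenvalues below the cut-off. For weakly bent waveguides of fixed width, we find the quadratic form in the curvature whose sign decides whether a mode is trapped. For every Poisson ratio, slowly varying bends repel and rapidly oscillating bends trap.
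\end{abstract}

\section{Introduction}
This paper deals with trapped modes of a curved elastic waveguide. The waveguide is a tube $\Omega_\eps$ built along an infinite curve $\gamma$ in $\R^d$, $d\geq2$. Its cross section is $\eps\omega$, where $\omega\subset\R^{d-1}$ is any bounded connected open set. The material is homogeneous and isotropic, and the boundary is clamped. After division by the shear modulus, the vibrations are described by the Dirichlet realization $\mathfrak L_{\eps,\alpha}$ of the Lam\'e operator
\begin{equation}\label{Lame}
-\Delta-\alpha\nabla\dv\qquad\mbox{on}\qquad L^2(\Omega_\eps;\C^d).
\end{equation}
Here $\alpha=(\lambda+\mu)/\mu>0$ in terms of the Lam\'e coefficients. In dimension $3$ and in plane strain, $\alpha=1/(1-2\nu)$, where $\nu$ is the Poisson ratio.

Let $E_1$ be the first Dirichlet eigenvalue of $\omega$. If the tube is straight outside a compact set, the essential spectrum is $[\eps^{-2}E_1,+\infty)$ for every $\alpha$. By a \emph{trapped mode} we mean an eigenvalue below this half-line.

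For $\alpha=0$, \eqref{Lame} consists of $d$ copies of the Dirichlet Laplacian, and the picture is classical. Exner and \v Seba \cite{ES89} and Goldstone and Jaffe \cite{GJ92} discovered that bending creates eigenvalues. This is true for every non-straight untwisted tube, in any dimension \cite{CDFK05}. Duclos and Exner \cite{DE95} analysed thin and weakly bent tubes, and in the former case the effect is carried by the potential $-\kappa^2/4$. To obtain repulsion one adds another ingredient, such as twisting \cite{EKK08} or a magnetic field \cite{EK05,KR14}. Each of them produces a Hardy inequality.

Less is known for $\alpha>0$. Gridin, Craster and Adamou \cite{GCA05} gave asymptotic and numerical evidence of trapping in curved plates with a free boundary. Nazarov \cite{N16} studied the clamped strip with a corner and explained why the scalar methods often fail for the system. For smooth clamped tubes we have not found in the literature an answer to the basic question:
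\begin{center}
``Does a bend trap elastic waves?''
\end{center}
We answer it in the two regimes considered in \cite{DE95}.

In a thin tube the answer is no. The displacement at the cut-off is parallel to the axis, and the divergence term forces it to stay nearly parallel in the bend. Turning it costs $\kappa^2$, which outweighs the scalar gain $\kappa^2/4$. For an exact ring this is the familiar passage from the Bessel equation of order $0$ to that of order $1$. We prove that it governs arbitrary bent and twisted thin tubes, both at the level of resolvents and in the form of a Hardy inequality. Trapping already disappears when $\alpha$ is of order $\eps^2$.

In a weakly bent tube of fixed width, the answer depends on the Fourier transform of the curvature, through a multiplier which we identify. It is positive at low frequencies and negative at high frequencies. We also compute the binding energy when a mode is trapped. Strong bends of a tube of fixed width are not treated here.

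The results are stated in Section~\ref{main}. Section~\ref{thin} contains the derivation of the limiting model, Section~\ref{rep} the proof of the Hardy inequality, and Section~\ref{weak} the analysis of weak bends.

\section{Main results}\label{main}

\subsection{Bent and twisted tubes}
Let $\gamma:\R\to\R^d$ be a smooth curve with unit tangent $T=\gamma'$, and let $(T,N_1,\dots,N_{d-1})$ be a smooth orthonormal frame along it. We have
\[
T'=\sum_j\kappa_jN_j,\qquad N_j'=-\kappa_jT+\sum_kR_{kj}N_k .
\]
The vector $\kappa(s)\in\R^{d-1}$ is the curvature, and the antisymmetric matrix $R(s)$ is the twist. The tube is called untwisted if $R=0$. We assume that $\kappa$ and $R$ have compact support, and we put $\dot\kappa=\kappa'+R\kappa$.

The tube is $\Omega_\eps=\Phi(\R\times\omega)$, where
\[
\Phi(s,t)=\gamma(s)+\eps\sum_jt_jN_j(s).
\]
We always suppose that $\Phi$ is injective and that $\eps\|\kappa\|_\infty\sup_\omega|t|\leq\frac12$. We set
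\[
h=1-\eps\,\kappa\cdot t,\qquad \dr_\theta=(Rt)\cdot\nabla_t,\qquad D=\dr_s-\dr_\theta,\qquad \nabla_s=D+R .
\]
The operator $\nabla_s$ acts on $\C^{d-1}$-valued functions. Both $D$ and $\nabla_s$ are skew-symmetric on $H^1_0(\R\times\omega)$. Since $\dr_s\Phi=hT+\eps\sum_k(Rt)_kN_k$, the Jacobian of $\Phi$ is $\eps^{d-1}h$, and
\begin{equation}\label{der}
T\cdot\nabla_x=h^{-1}D,\qquad N_j\cdot\nabla_x=\eps^{-1}\dr_{t_j}.
\end{equation}

Let $\chi$ be the positive normalized eigenfunction associated with $E_1$. For scalar or vector functions in $H^1_0(\omega)$ we write
\[
\ft_\omega(w)=\|\nabla_tw\|_\omega^2-E_1\|w\|_\omega^2\geq0 .
\]
Without the subscript $\omega$, the form $\ft$, the norm and the inner product include the integration in $s$. Inner products are linear in the second argument, and the dot product is bilinear.

\subsection{The Lam\'e operator in the moving frame}
The operator $\mathfrak L_{\eps,\alpha}$ is associated with the form
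\[
\mathfrak Q_{\eps,\alpha}(u)=\int_{\Omega_\eps}|\nabla u|^2+\alpha|\dv u|^2\dx x,\qquad u\in H^1_0(\Omega_\eps;\C^d).
\]
We identify $u$ with $\psi=(f,v)\in H^1_0(\R\times\omega;\C\times\C^{d-1})$ through the unitary map
\[
u\circ\Phi=(\eps^{d-1}h)^{-1/2}\Big(fT+\sum_jv_jN_j\Big).
\]
Let $g=-Dh/(2h)=\eps\,\dot\kappa\cdot t/(2h)$ and
\begin{equation}\label{ABZ}
\begin{aligned}
A\psi&=h^{-1}(Df+gf-\kappa\cdot v),\\
B\psi&=h^{-1}(\nabla_sv+gv+\kappa f),\\
Z\psi&=A\psi+\eps^{-1}\dv_tv+\frac{\kappa\cdot v}{2h}.
\end{aligned}
\end{equation}
By \eqref{der}, $(A\psi,B\psi)$ represents $(T\cdot\nabla_x)u$ and $Z\psi$ represents $\dv u$. For the normal derivatives, an integration by parts gives
\[
\int_\omega h\,|\nabla_t(h^{-1/2}\psi)|^2\dx t=\int_\omega|\nabla_t\psi|^2-\frac{\eps^2|\kappa|^2}{4h^2}|\psi|^2\dx t .
\]
Hence the shifted form $\mathcal Q(\psi)=\mathfrak Q_{\eps,\alpha}(u)-\eps^{-2}E_1\|u\|^2$ is
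\begin{equation}\label{Q}
\mathcal Q(\psi)=\eps^{-2}\ft(f)+\eps^{-2}\ft(v)+\|A\psi\|^2+\|B\psi\|^2+\alpha\|Z\psi\|^2-\Big\|\frac{|\kappa|}{2h}\psi\Big\|^2 .
\end{equation}
We denote the corresponding operator on $L^2(\R\times\omega;\C^d)$ by $\mathcal L_{\eps,\alpha}$. It is unitarily equivalent to $\mathfrak L_{\eps,\alpha}-\eps^{-2}E_1$.

\begin{remark}\label{ess}
The essential spectrum of $\mathcal L_{\eps,\alpha}$ is $[0,+\infty)$. Indeed, the only negative term in \eqref{Q} is relatively form compact, which gives one inclusion. For the other, apply the Fourier transform in $s$ to the straight untwisted tube. The lowest eigenvalue of the fibre at frequency $p$ is continuous in $p$, vanishes at $p=0$ and is at least $p^2$. So it takes every nonnegative value, and the corresponding Weyl sequences can be placed in an end of the tube.
\end{remark}

\subsection{The limiting model}
A small transverse displacement can partly relax the dilatation. To describe this we let, for $\rho\in L^2(\omega)$,
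\[
\fm(\rho)=\min\big\{\ft_\omega(w)+\alpha\|\rho+\dv_tw\|_\omega^2\ :\ w\in H^1_0(\omega;\C^{d-1})\big\}.
\]
By Lemma~\ref{coer} below, the minimizer $W\rho$ is unique and $W:L^2(\omega)\to H_0^1(\omega;\C^{d-1})$ is linear and bounded. It satisfies
\begin{equation}\label{EL}
\ft_\omega(w,W\rho)+\alpha\langle\dv_tw,\rho+\dv_tW\rho\rangle_\omega=0\qquad\mbox{for all }w\in H^1_0(\omega;\C^{d-1}).
\end{equation}
The sesquilinear form of $\fm$ is therefore $\fm(\rho_1,\rho_2)=\alpha\langle\rho_1,\rho_2+\dv_tW\rho_2\rangle_\omega$. It is real on real functions.

\begin{definition}
We denote by $\mathcal T$ the operator on $L^2(\R)$ with the nonnegative form
\[
\mathfrak q(\varphi)=\int_\R\|D(\varphi\chi)\|_\omega^2+\fm\big(D(\varphi\chi)\big)+\frac34|\kappa|^2|\varphi|^2\dx s,\qquad\varphi\in H^1(\R).
\]
Explicitly, with $a=1+\fm(\chi)$,
\[
\mathcal T=-a\,\dr_s^2+\frac34|\kappa|^2+\|\dr_\theta\chi\|_\omega^2+\fm(\dr_\theta\chi)+\big(\fm(\chi,\dr_\theta\chi)\big)' .
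\]
We also define the isometry $J:L^2(\R)\to L^2(\R\times\omega;\C^d)$ by $J\varphi=(\varphi\chi,0)$.
\end{definition}

\begin{theorem}\label{NRC}
Fix $\omega,\kappa,R$ and $\alpha>0$, and let $K=1+\|\kappa\|_\infty^2$. There exist $\eps_0,C>0$ such that, for $\eps\in(0,\eps_0)$,
\[
\big\|(\mathcal L_{\eps,\alpha}+K)^{-1}-J(\mathcal T+K)^{-1}J^*\big\|\leq C\eps .
\]
\end{theorem}

Without twist, $\mathcal T=-a\,\dr_s^2+\frac34|\kappa|^2$. This potential depends neither on the cross section nor on the material.

\begin{remark}
If $d=2$ and $\omega=(-1,1)$, put $\vartheta=\pi/(2\sqrt{1+\alpha})$. The solution of \eqref{EL} for $\rho=\chi$ is $W\chi=\frac2\pi\big(\frac{\sin\vartheta t}{\sin\vartheta}-\sin\frac{\pi t}2\big)$, and $a=1+2\vartheta^{-1}\cot\vartheta$.
\end{remark}

\subsection{A Hardy inequality in bent waveguides}
Theorem~\ref{NRC} does not exclude eigenvalues which approach the threshold as $\eps\to0$. The following estimate does. Its constant depends neither on the curve, nor on the twist, nor on the material. We write
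\[
\tilde\eps=\frac{\eps}{\sqrt{\min(\alpha,1)}} .
\]

\begin{theorem}\label{lower}
For every $\delta\in(0,\frac12)$ there exists $C>0$, depending only on $\delta$ and $\omega$, with the following property. If $C\tilde\eps\|\kappa\|_\infty\leq1$, then every $\psi\in H^1_0(\R\times\omega;\C^d)$ satisfies
\begin{equation}\label{low}
\mathcal Q(\psi)\geq\int_\R(1-\delta)|m'|^2+\Big(\big(\tfrac34-\delta\big)|\kappa|^2-C\tilde\eps^2|\dot\kappa|^2\Big)m^2\dx s,
\end{equation}
where $m(s)=\|\psi(s,\cdot)\|_\omega$.
\end{theorem}

\begin{corollary}\label{Hardy}
Fix $\omega,\kappa,R$ with $\kappa\not\equiv0$. There exist $\eps_0,c>0$ such that, whenever $\tilde\eps<\eps_0$,
\begin{equation}\label{H}
\int_{\Omega_\eps}|\nabla u|^2+\alpha|\dv u|^2-\frac{E_1}{\eps^2}|u|^2\dx x\ \geq\ c\int_{\Omega_\eps}\frac{|u|^2}{1+s^2}\dx x
\end{equation}
for all $u\in H^1_0(\Omega_\eps;\C^d)$. In particular, the spectrum of $\mathfrak L_{\eps,\alpha}$ is $[\eps^{-2}E_1,+\infty)$.

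If moreover $R=0$, there exists $C>0$ such that for every small $\eps$ there is a number
\[
\alpha_c(\eps)\in[C^{-1}\eps^2,C\eps^2]
\]
for which a trapped mode exists if and only if $\alpha<\alpha_c(\eps)$.
\end{corollary}

\subsection{Weakly bent waveguides of fixed width}
We now take $\eps=1$, $R=0$ and $\kappa=\beta k$, where $k\in\mathcal C_0^\infty(\R;\R^{d-1})$ is fixed and $\beta>0$ is small. The map $\Phi$ is then injective, because its differential is uniformly close to a fixed orthogonal matrix.

\begin{definition}
For $p\neq0$, let $\K(p)$ be the Hermitian matrix defined, for $e\in\C^{d-1}$, by
\begin{multline}\label{K}
\langle e,\K(p)e\rangle=\min\Big\{\ft_\omega(F)+p^2\|F\|_\omega^2+2\Re\langle F,e\cdot\nabla\chi\rangle_\omega\\
+\ft_\omega(v)+\|ipv+e\chi\|_\omega^2+\alpha\|ipF+\dv_tv\|_\omega^2\Big\},
\end{multline}
where $(F,v)$ runs over $H^1_0(\omega;\C\times\C^{d-1})$. With $\hat k$ the unitary Fourier transform, we let
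\[
\mathcal K(k)=\int_\R\langle\hat k(p),\K(p)\hat k(p)\rangle\dx p .
\]
\end{definition}

\begin{theorem}\label{crit}
Fix $\omega$, $k$ and $\alpha>0$. The following holds for all sufficiently small $\beta>0$.
\begin{enumerate}
\item If $\mathcal K(k)>0$, there is no trapped mode, and \eqref{H} holds with $c=c_0\beta^2$ for some $c_0>0$ independent of $\beta$.
\item If $\mathcal K(k)<0$, there is exactly one trapped mode, counted with multiplicity. It equals
\[
E_1-\frac{\mathcal K(k)^2}{4a}\,\beta^4+o(\beta^4)\qquad\mbox{as }\beta\to0 .
\]
\end{enumerate}
\end{theorem}

The borderline case $\mathcal K(k)=0$ is not decided at this order. For $\alpha=0$ the terms of \eqref{K} containing $v$ can be made to vanish, so that $\K(p)$ is negative definite for every $p\ne0$. For $\alpha>0$ both signs occur.

\begin{proposition}\label{signs}
For every $\alpha>0$, the function $\K$ is continuous and bounded on $\R\setminus\{0\}$, and
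\[
\lim_{p\to0}\langle e,\K(p)e\rangle=\frac34|e|^2,\qquad
\lim_{|p|\to\infty}p^2\langle e,\K(p)e\rangle=-\|e\cdot\nabla\chi\|_\omega^2 .
\]
Consequently, if $k\not\equiv0$, then $\mathcal K\big(k(\cdot/n)\big)>0$ and $\mathcal K\big(k\cos(n\,\cdot)\big)<0$ for all large $n$.
\end{proposition}

Thus every isotropic material admits trapping bends of arbitrarily small curvature. In particular, the term containing $\dot\kappa$ cannot be removed from \eqref{low}.

\subsection{A transverse inequality}
The difference from the scalar problem comes from the second inequality of the next lemma. The form $\ft_\omega$ has a kernel, and the divergence removes it for the transverse components.

\begin{lemma}\label{coer}
There exists $c_\omega>0$ such that, for all $f\in H^1_0(\omega)$ and $w\in H^1_0(\omega;\C^{d-1})$,
\[
\ft_\omega(f)\geq c_\omega\big\|f-\langle\chi,f\rangle_\omega\chi\big\|^2_{H^1(\omega)},\qquad
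\ft_\omega(w)+\|\dv_tw\|_\omega^2\geq c_\omega\|w\|^2_{H^1(\omega)} .
\]
\end{lemma}
\begin{proof}
The first inequality holds because $E_1$ is simple and isolated. For the second, write $w=e\chi+w^\perp$ with $e\in\C^{d-1}$ and each component of $w^\perp$ orthogonal to $\chi$. Then $\|w^\perp\|_{H^1}^2\leq C\ft_\omega(w)$. Since $\omega$ is bounded, no real directional derivative of $\chi\in H^1_0(\omega)$ vanishes identically. As $\chi$ is real, it follows that
\[
|e|\leq C\|e\cdot\nabla\chi\|_\omega\leq C\|\dv_tw\|_\omega+C\|w^\perp\|_{H^1}. \qedhere
\]
\end{proof}

For a function $f$ on $\R\times\omega$ we shall write $f=f_0\chi+f^\perp$, with $f_0(s)=\langle\chi,f(s,\cdot)\rangle_\omega$. We shall also use the following consequence of the one-dimensional Hardy and Poincar\'e inequalities. For every bounded interval $I$ of positive length,
\begin{equation}\label{1D}
\int_\R\frac{|\varphi|^2}{1+s^2}\dx s\leq C_I\Big(\int_\R|\varphi'|^2\dx s+\Big|\int_I\varphi\dx s\Big|^2\Big),\qquad\varphi\in H^1(\R).
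\end{equation}

\section{Proof of Theorem~\ref{NRC}}\label{thin}
We estimate the difference of the resolvents by testing each equation with the solution of the other, as in \cite{FS07,KS12,KR14}. Here the test function needs a transverse corrector.

Let $F,G\in L^2(\R\times\omega;\C^d)$ have norm one, and set
\[
\psi=(f,v)=(\mathcal L_{\eps,\alpha}+K)^{-1}F,\qquad\varphi=(\mathcal T+K)^{-1}J^*G .
\]
All constants in this section are independent of $\eps$, $F$ and $G$.

\paragraph{A priori estimates.}
Since $h\geq\frac12$, the choice of $K$ shows that $\|\psi\|^2$ and each of the five nonnegative terms in \eqref{Q} are at most $\mathcal Q(\psi)+K\|\psi\|^2=\langle F,\psi\rangle$. They are therefore at most $1$.

It follows that $\|\nabla_t\psi\|\leq C$. By \eqref{ABZ}, we then get $\|\dr_s\psi\|\leq C$ and $\|\dv_tv\|\leq C\eps$. Lemma~\ref{coer} gives
\begin{equation}\label{apriori}
\|f^\perp\|+\|\nabla_tf^\perp\|+\|v\|+\|\nabla_tv\|\leq C\eps .
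\end{equation}
Consequently, in $L^2$,
\begin{equation}\label{e1}
A\psi=Df+O(\eps),\quad B\psi=\nabla_sv+\kappa f_0\chi+O(\eps),\quad Z\psi=Df+\eps^{-1}\dv_tv+O(\eps),
\end{equation}
and the leading terms are bounded.

\paragraph{The corrector.}
The potential of $\mathcal T$ is bounded, so $\|\varphi\|_{H^2(\R)}\leq C$. We let
\[
\rho=D(\varphi\chi)=\varphi'\chi-\varphi\,\dr_\theta\chi,\qquad w(s)=W\rho(s),\qquad\Psi=(\varphi\chi,\eps w).
\]
The function $\rho$ is bounded in $H^1(\R;L^2(\omega))$, and hence $w$ is bounded in $H^1(\R;H^1_0(\omega))$. Thus $\Psi$ belongs to the form domain, $\Psi=J\varphi+O(\eps)$ in $L^2$, and
\begin{equation}\label{e2}
A\Psi=\rho+O(\eps),\qquad B\Psi=\kappa\varphi\chi+O(\eps),\qquad Z\Psi=\rho+\dv_tw+O(\eps).
\end{equation}

\paragraph{Comparison of the forms.}
Put $\sigma=\rho+\alpha(\rho+\dv_tw)$, which is bounded in $H^1(\R;L^2(\omega))$. Since $\ft(f,\varphi\chi)=0$, we deduce from \eqref{apriori}--\eqref{e2} that
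\begin{align*}
\mathcal Q(\psi,\Psi)={}&\eps^{-1}\big(\ft(v,w)+\alpha\langle\dv_tv,\rho+\dv_tw\rangle\big)\\
&+\langle Df,\sigma\rangle+\langle\nabla_sv,\kappa\varphi\chi\rangle+\frac34\int_\R|\kappa|^2\,\overline{f_0}\,\varphi\dx s+O(\eps).
\end{align*}
The first line vanishes by \eqref{EL}. Integrating by parts and using \eqref{apriori}, we find
\begin{align*}
\langle\nabla_sv,\kappa\varphi\chi\rangle&=-\langle v,\nabla_s(\kappa\varphi\chi)\rangle=O(\eps),\\
\langle Df^\perp,\sigma\rangle&=-\langle f^\perp,\dr_s\sigma\rangle-\langle\dr_\theta f^\perp,\sigma\rangle=O(\eps).
\end{align*}
Moreover, $\langle D(f_0\chi),\sigma\rangle_\omega=\langle D(f_0\chi),\rho\rangle_\omega+\fm(D(f_0\chi),\rho)$. Hence
\[
\mathcal Q(\psi,\Psi)=\mathfrak q(f_0,\varphi)+O(\eps).
\]
The equations satisfied by $\psi$ and $\varphi$ now give
\begin{align*}
\langle F,J\varphi\rangle&=\mathcal Q(\psi,\Psi)+K\langle\psi,\Psi\rangle+O(\eps)\\
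&=\mathfrak q(f_0,\varphi)+K\langle f_0,\varphi\rangle_{L^2(\R)}+O(\eps)\\
&=\langle Jf_0,G\rangle+O(\eps)=\langle\psi,G\rangle+O(\eps).
\end{align*}
Since $\langle\psi,G\rangle=\langle F,(\mathcal L_{\eps,\alpha}+K)^{-1}G\rangle$, the theorem follows by taking the supremum over $F$ and $G$.\qed

\section{Repulsive effect of curvature}\label{rep}

\subsection{Proof of Theorem~\ref{lower}}
We set $\tau=\delta/4$, $c_1=c_\omega/6$, $\eta=\tilde\eps\|\kappa\|_\infty$ and $V=\tilde\eps^{-1}\|v\|$, so that $\||\kappa|v\|\leq\eta V$. Since $\eps\leq\tilde\eps$, we have $|h-1|\leq\eta\sup_\omega|t|$. We take $\eta$ so small, in terms of $\delta$ and $\omega$ only, that
\begin{equation}\label{small}
1-\tau\leq h^{-2}\leq1+\tau,\qquad \eta^2\Big(1+\frac4\tau\Big)\leq\frac{\tau c_1}2 .
\end{equation}
In particular, $3\eta^2\leq c_\omega/2$.

\paragraph{Control of the transverse displacement.}
By \eqref{ABZ} and $h\geq\frac12$,
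\[
\eps^{-2}\|\dv_tv\|^2\leq3\big(\|Z\psi\|^2+\|A\psi\|^2+\eta^2V^2\big).
\]
We apply Lemma~\ref{coer} and multiply by $\min(\alpha,1)$. This gives
\[
c_\omega V^2\leq\eps^{-2}\ft(v)+3\alpha\|Z\psi\|^2+3\|A\psi\|^2+3\eta^2V^2,
\]
and thus $c_1V^2\leq\eps^{-2}\ft(v)+\alpha\|Z\psi\|^2+\|A\psi\|^2$. Using a fraction $\tau$ of these three terms in \eqref{Q}, we obtain
\[
\mathcal Q(\psi)\geq\tau c_1V^2+(1-\tau)\big(\|A\psi\|^2+\|B\psi\|^2\big)-\frac{1+\tau}4\||\kappa|\psi\|^2 .
\]
From \eqref{small} and $|x+y|^2\geq(1-\tau)|x|^2-\tau^{-1}|y|^2$, we infer that
\begin{equation}\label{step}
\mathcal Q(\psi)\geq\tau c_1V^2+(1-\tau)^3X-\tau^{-1}\|g\psi\|^2-\frac{1+\tau}4\||\kappa|\psi\|^2,
\end{equation}
where $X=\|Df-\kappa\cdot v\|^2+\|\nabla_sv+\kappa f\|^2$.

\paragraph{The cost of turning.}
We have $\nabla_s(\kappa f)=\kappa Df+\dot\kappa f$. An integration by parts therefore yields
\[
X=\|Df\|^2+\|\nabla_sv\|^2+\|\kappa\cdot v\|^2+\|\kappa f\|^2-4\Re\langle Df,\kappa\cdot v\rangle-2\Re\langle v,\dot\kappa f\rangle .
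\]
We use the three estimates
\begin{align*}
\|\kappa f\|^2&\geq\||\kappa|\psi\|^2-\eta^2V^2,\\
4|\langle Df,\kappa\cdot v\rangle|&\leq\tau\|Df\|^2+4\tau^{-1}\eta^2V^2,\\
2|\langle v,\dot\kappa f\rangle|&\leq\frac{\tau c_1}2V^2+\frac{2\tilde\eps^2}{\tau c_1}\||\dot\kappa|\psi\|^2 .
\end{align*}
Together with \eqref{small}, they give
\[
X\geq(1-\tau)\big(\|Df\|^2+\|\nabla_sv\|^2\big)+\||\kappa|\psi\|^2-\tau c_1V^2-\frac{2\tilde\eps^2}{\tau c_1}\||\dot\kappa|\psi\|^2 .
\]
We insert this in \eqref{step}, where the resulting coefficient of $V^2$ is nonnegative. We also have $|g|\leq\tilde\eps|\dot\kappa|\sup_\omega|t|$, $(1-\tau)^4\geq1-\delta$ and $(1-\tau)^3-\frac{1+\tau}4\geq\frac34-\delta$. Hence
\[
\mathcal Q(\psi)\geq(1-\delta)\big(\|Df\|^2+\|\nabla_sv\|^2\big)+\big(\tfrac34-\delta\big)\||\kappa|\psi\|^2-C\tilde\eps^2\||\dot\kappa|\psi\|^2 .
\]

\paragraph{Conclusion.}
The function $m$ belongs to $H^1(\R)$. On each cross section, $\dr_\theta$ and $R$ are skew-symmetric, so
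\[
mm'=\Re\big(\langle f,Df\rangle_\omega+\langle v,\nabla_sv\rangle_\omega\big).
\]
Therefore $|m'|^2\leq\|Df\|_\omega^2+\|\nabla_sv\|_\omega^2$ almost everywhere, and \eqref{low} follows.\qed

\subsection{Proof of Corollary~\ref{Hardy}}
Apply \eqref{1D} with an interval on which $|\kappa|$ is bounded below. We get $c>0$, depending only on $\kappa$, such that
\[
\int_\R\tfrac34|m'|^2+\tfrac12|\kappa|^2m^2\dx s\geq2c\int_\R\frac{m^2}{1+s^2}\dx s .
\]
Take $\delta=\frac14$ in Theorem~\ref{lower}. For small $\tilde\eps$, its hypothesis holds and $C\tilde\eps^2|\dot\kappa|^2\leq c/(1+s^2)$. This proves \eqref{H}, and Remark~\ref{ess} identifies the spectrum.

Now let $R=0$. Choose $\varphi\in\mathcal C_0^\infty(\R)$ of norm one with
\[
\int_\R|\varphi'|^2-\tfrac14|\kappa|^2|\varphi|^2\dx s=-b_0<0 .
\]
A multiple of a wide cut-off function will do. For a constant unit vector $\mathbf e\in\R^d$, define $u$ by $u\circ\Phi=(\eps^{d-1}h)^{-1/2}\varphi\chi\,\mathbf e$. The computation leading to \eqref{Q} gives $\|u\|=1$ and $\|\nabla u\|^2=\eps^{-2}E_1-b_0+O(\eps)$. Since $u$ has a constant direction, $|\dv u|\leq|\nabla u|$. For small $\eps$ we obtain
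\[
\mathfrak Q_{\eps,\alpha}(u)-\eps^{-2}E_1\leq-\frac{b_0}2+\alpha\eps^{-2}E_1 .
\]
So there is a trapped mode if $\alpha<b_0\eps^2/(2E_1)$. By the first part, there is none if $\eps<\eps_0$ and $\alpha>\eps^2/\eps_0^2$.

Finally, $\mathfrak Q_{\eps,\alpha}(u)$ is continuous and nondecreasing in $\alpha$ for each $u$. The set of $\alpha>0$ for which a mode is trapped is therefore an interval $(0,\alpha_c(\eps))$.\qed

\section{Proofs for weak bends}\label{weak}
In this section $\eps=1$ and $R=0$. We write $\mathcal Q_\beta$ for the form \eqref{Q} with $\kappa=\beta k$. For the straight tube, $\mathcal Q_0(\psi)=\int_\R q_p(\hat\psi(p))\dx p$, where
\[
q_p(f,v)=\ft_\omega(f)+\ft_\omega(v)+p^2\|f\|_\omega^2+p^2\|v\|_\omega^2+\alpha\|ipf+\dv_tv\|_\omega^2 .
\]
Lemma~\ref{coer} gives, with $C$ independent of $p$,
\begin{equation}\label{fibre}
\|f^\perp\|^2_{H^1(\omega)}+\|v\|^2_{H^1(\omega)}\leq Cq_p(f,v).
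\end{equation}

We shall need a second expression for $\K$. Put $\chi_e=\frac12(e\cdot t)\chi$. Then $\ft_\omega(\chi_e)=\frac14|e|^2$ and $\ft_\omega(F,\chi_e)=-\langle F,e\cdot\nabla\chi\rangle_\omega$. Substituting $F=f+\chi_e$ in \eqref{K}, we obtain
\begin{multline}\label{K2}
\langle e,\K(p)e\rangle+\tfrac14|e|^2=\min_{f,v}\Big\{\ft_\omega(f)+\ft_\omega(v)+p^2\|f+\chi_e\|_\omega^2\\
+\|ipv+e\chi\|_\omega^2+\alpha\|ip(f+\chi_e)+\dv_tv\|_\omega^2\Big\}.
\end{multline}

\subsection{Proof of Proposition~\ref{signs}}
For $p\neq0$ the form $q_p$ is coercive on $H^1_0$, so $\K$ is well defined and continuous. Let $|e|=1$.

\paragraph{Low frequencies.}
The choice $f=v=0$ shows that the minimum in \eqref{K2} is at most $1+Cp^2$. For $|p|\leq1$, each of the five terms is therefore bounded at the minimizer. So $\ft_\omega(v)$ and $\|\dv_tv\|_\omega$ are bounded, and Lemma~\ref{coer} gives $\|v\|_\omega\leq C$. The minimum is then at least $\|ipv+e\chi\|_\omega^2\geq1-C|p|$. This proves the first limit.

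\paragraph{High frequencies.}
Keeping only the second and third terms of \eqref{K}, we get
\[
p^2\langle e,\K(p)e\rangle\geq-\|e\cdot\nabla\chi\|_\omega^2 .
\]
Conversely, for $\xi\in H^1_0(\omega)$, the choice $F=-\xi/p^2$, $v=ie\chi/p$ gives
\[
p^2\langle e,\K(p)e\rangle\leq-\|e\cdot\nabla\chi\|_\omega^2+(1+\alpha)\|\xi-e\cdot\nabla\chi\|_\omega^2+p^{-2}\ft_\omega(\xi).
\]
The second limit follows from the density of $H^1_0(\omega)$ in $L^2(\omega)$. The two limits show that $\K$ is bounded.

\paragraph{Consequences.}
By dominated convergence, $n^{-1}\mathcal K(k(\cdot/n))\to\frac34\|k\|^2_{L^2(\R)}$.

For $k_n=k\cos(n\,\cdot)$, the norm $\|k_n\|_{L^2(\R)}$ has a positive limit. The $L^2$ norm of $\hat k_n$ outside the set $\{n/2\leq|p|\leq2n\}$ decays faster than any power of $n$. On this set, $\K(p)\leq-cn^{-2}$ for large $n$. Hence $\mathcal K(k_n)<0$ for large $n$.\qed

\subsection{Proof of Theorem~\ref{crit}}

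\paragraph{Reduction to a perturbation of rank two.}
Let $I$ be a bounded interval containing the support of $k$. The form $\mathcal Q_\beta-\mathcal Q_0$ is an integral over $I\times\omega$ of a quadratic expression in $\psi$ and $\nabla\psi$, with coefficients smooth in $\beta$. Thus
\[
\mathcal Q_\beta-\mathcal Q_0=\beta\mathcal P_1+\beta^2\mathcal P_2+O(\beta^3)
\]
as bounded forms on $H^1(I\times\omega)$.

Let $\psi_0=(\chi,0)$. Then $A\psi_0=Z\psi_0=\beta\chi_{k'}+O(\beta^2)$ and $B\psi_0=\beta k\chi+O(\beta^2)$. Consequently $\mathcal P_1(\psi_0)=0$, and
\begin{align*}
b&:=\mathcal P_2(\psi_0)=(1+\alpha)\|\chi_{k'}\|^2+\tfrac34\|k\|^2_{L^2(\R)},\\
y(\psi)&:=\mathcal P_1(\psi_0,\psi)=\langle\chi_{k'},\dr_sf\rangle+\langle k\chi,\dr_sv\rangle+\alpha\langle\chi_{k'},\dr_sf+\dv_tv\rangle .
\end{align*}
Set $\ell(\psi)=|I|^{-1}\int_If_0\dx s$. By \eqref{fibre} and the Poincar\'e inequality on $I$,
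\[
\|\psi-\ell(\psi)\psi_0\|^2_{H^1(I\times\omega)}\leq C\mathcal Q_0(\psi).
\]
We write $\psi=\ell\psi_0+(\psi-\ell\psi_0)$ in $\mathcal Q_\beta-\mathcal Q_0$ and expand. This gives
\begin{equation}\label{rank2}
\big|\mathcal Q_\beta-\mathcal Q_0-2\beta\Re(\bar\ell y)-\beta^2b|\ell|^2\big|\leq C\beta\big(\mathcal Q_0+\beta^2|\ell|^2\big).
\end{equation}

By Plancherel's theorem, $y(\psi)=\int y_p(\hat\psi(p))\dx p$ and $b=\int b_p\dx p$. Here $y_p$ and $b_p$ are such that, for $e=\hat k(p)$, the expression minimized in \eqref{K2} equals $q_p+2\Re y_p+b_p+\frac14|e|^2$. If we let $Y_p=\sup|y_p|^2/q_p$, then
\[
\langle\hat k(p),\K(p)\hat k(p)\rangle=b_p-Y_p .
\]
In particular $Y=\int Y_p\dx p$ is finite, and
\begin{equation}\label{Y}
\mathcal K(k)=b-Y,\qquad|y(\psi)|^2\leq Y\mathcal Q_0(\psi).
\end{equation}

\paragraph{Case $\mathcal K(k)>0$.}
The quadratic form $x_1^2-2\sqrt Yx_1x_2+bx_2^2$ is positive definite. We apply it to $x_1=\mathcal Q_0^{1/2}$ and $x_2=\beta|\ell|$. By \eqref{rank2} and \eqref{Y}, for small $\beta$,
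\[
\mathcal Q_\beta\geq c\big(\mathcal Q_0+\beta^2|\ell|^2\big).
\]
We estimate $f^\perp$ and $v$ by \eqref{fibre}, and $f_0$ by \eqref{1D}. This proves \eqref{H} with the constant $c_0\beta^2$.

\paragraph{Case $\mathcal K(k)<0$.}
By \eqref{rank2}, $\mathcal Q_\beta\geq0$ on the hyperplane $\ell=0$ for small $\beta$. So there is at most one negative eigenvalue. Note also that $Y>b>0$.

For $\zeta>0$, we equip the form domain with the squared norm $\mathcal N_\zeta=\mathcal Q_0+\zeta^2\|\cdot\|^2$. Let $\Gamma$ be the Gram matrix of the functionals $(\ell,y)$ in the dual space. We claim that, as $\zeta\to0$,
\begin{equation}\label{Gram}
\Gamma_{11}=\frac{1+o(1)}{2\sqrt a\,\zeta},\qquad\Gamma_{22}=Y+o(1),\qquad\Gamma_{12}=o(\zeta^{-1/2}).
\end{equation}

Let $j=|I|^{-1}\mathbf 1_I$. Then $\Gamma_{11}=\int|\hat j(p)|^2M(p,\zeta)^{-1}\dx p$, where
\[
M(p,\zeta)=\min\big\{q_p(f,v)+\zeta^2\|(f,v)\|_\omega^2\ :\ \langle\chi,f\rangle_\omega=1\big\}\geq p^2+\zeta^2 .
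\]
Suppose that $r=|p|+\zeta$ is small. The pair $(\chi,ipW\chi)$ gives $M\leq ap^2+\zeta^2+O(r^4)$. By \eqref{fibre}, the minimizer then satisfies $\|f^\perp\|_\omega+\|v\|_{H^1(\omega)}\leq Cr$. Hence
\[
M\geq p^2+\zeta^2+\ft_\omega(v)+\alpha\|ip\chi+\dv_tv\|_\omega^2-Cr^3\geq ap^2+\zeta^2-Cr^3 .
\]
Since $|\hat j|^2\leq|\hat j(0)|^2=1/(2\pi)$, the substitution $p=\zeta x$ and dominated convergence give the first relation in \eqref{Gram}.

The second relation follows by monotone convergence, because the squared dual norm of $y_p$ increases to $Y_p$ as $\zeta\downarrow0$. For the third, the Cauchy--Schwarz inequality gives, for every $p_0>0$,
\[
|\Gamma_{12}|\leq\int_\R|\hat j|\,M^{-1/2}Y_p^{1/2}\dx p\leq\Gamma_{11}^{1/2}\Big(\int_{|p|<p_0}Y_p\dx p\Big)^{1/2}+p_0^{-1}\|j\|_{L^2(\R)}\,Y^{1/2}.
\]
We multiply by $\zeta^{1/2}$ and let first $\zeta\to0$, then $p_0\to0$. This proves \eqref{Gram}.

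For small $\zeta$ the matrix $\Gamma$ is thus invertible, and the values of $\ell$ and $y$ can be prescribed arbitrarily. The least value of $\mathcal N_\zeta$ compatible with them is given by $\Gamma^{-1}$. By \eqref{Gram}, it equals
\[
(1+o(1))\big(2\sqrt a\,\zeta|\ell|^2+Y^{-1}|y|^2\big),
\]
uniformly in $(\ell,y)$.

Now fix $\tau>0$ and take $\zeta=\tau\beta^2$. By \eqref{rank2}, the form $\mathcal Q_\beta+\zeta^2\|\cdot\|^2$ lies between the two forms
\[
(1\pm C\beta)\mathcal N_\zeta+2\beta\Re(\bar\ell y)+\beta^2(b\pm C\beta)|\ell|^2 .
\]
Minimize each of them with $z=\beta\ell$ and $y$ prescribed. As $\beta\to0$, both resulting forms on $\C^2$ converge to
\[
(2\sqrt a\,\tau+b)|z|^2+2\Re(\bar zy)+Y^{-1}|y|^2 .
\]
By \eqref{Y}, this limit is positive definite if $2\sqrt a\,\tau>|\mathcal K(k)|$, and it takes negative values if $2\sqrt a\,\tau<|\mathcal K(k)|$. For small $\beta$, the bottom of the spectrum of $\mathcal Q_\beta$ is therefore at least $-\tau^2\beta^4$ in the first case, and below $-\tau^2\beta^4$ in the second. Together with Remark~\ref{ess}, this proves the existence of the eigenvalue and its asymptotics.\qed

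\end{document}
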